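\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\QN}{\mathcal{QN}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Quasinormalizers and compact orbits]{Quasinormalizers and compact orbits in crossed products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannon, Cameron, Chifan, Mukherjee, Smith and Wiggins proved that, for an ergodic state-preserving action of a discrete group $G$ on a von Neumann algebra $M$, the one-sided quasinormalizers of $L(G)$ in $M\rtimes_\alpha G$ generate the crossed product of the Kronecker subalgebra. We give a short proof from the open mapping theorem and the Peter--Weyl theorem. It uses no theory of modules and no structure theory of ergodic actions, and it shows that ergodicity can be dropped. The same idea yields the version of the theorem for quasiregular extensions of tracial systems.
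\end{abstract}
\maketitle

\section{Introduction}

When a discrete group $G$ acts on a von Neumann algebra $M$, the position of $L(G)$ in the crossed product $M\rtimes_\alpha G$ detects the almost periodic part of the action. This was first seen for ergodic actions of abelian groups on probability spaces. Nielsen \cite{Ni} related weak mixing to singularity of the masa $L(G)$, and Packer \cite{Pa} computed its normalizing algebra from the eigenfunctions of the action.

For nonabelian groups, normalizers have to be replaced by a larger class of operators. Given an inclusion $B\subseteq A$ of von Neumann algebras, call $x\in A$ a \emph{one-sided quasinormalizer} of $B$ \cite{FGS} if
\begin{equation}\label{eq:qn}
Bx\subseteq y_1B+\dots+y_nB\qquad\text{for some }y_1,\dots,y_n\in A,
\end{equation}
and a \emph{quasinormalizer} \cite{Po1} if both $x$ and $x^*$ have this property. These elements form an algebra $\QN^{(1)}(B\subseteq A)$ and a $*$-algebra $\QN(B\subseteq A)$, respectively, and both contain $B$. Ioana \cite[Proposition 6.10]{Io} showed that, for an ergodic action of a countable group on a probability space, the quasinormalizers of $L(G)$ generate the crossed product of the maximal compact quotient; see also \cite{CD}.

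Bannon, Cameron, Chifan, Mukherjee, Smith and Wiggins \cite[Theorems A and 4.1]{BCCMSW} extended this to every ergodic action preserving a faithful normal state. The compact quotient becomes the \emph{Kronecker subalgebra} $M_K$, which is generated by the finite-dimensional invariant subspaces of $M$. Our purpose is to give a short proof of their theorem, in the following slightly stronger form.

\begin{thmx}\label{thm:A}
Let $M$ be a von Neumann algebra with a faithful normal state $\rho$, and let $\alpha$ be a $\rho$-preserving action of a discrete group $G$ on $M$. Then
\[
vN\big(\QN^{(1)}(L(G)\subseteq M\rtimes_\alpha G)\big)=\QN(L(G)\subseteq M\rtimes_\alpha G)''=M_K\rtimes_\alpha G .
\]
\end{thmx}

\noindent The action need not be ergodic, $\rho$ need not be a trace, and there are no countability or separability assumptions.

The main point is that the Fourier coefficients of a one-sided quasinormalizer $x$ have precompact orbits. In \cite{BCCMSW}, following the outline of \cite{Io}, this is shown by passing to the Hilbert bimodule generated by $x$, choosing an orthonormal basis of left-bounded vectors for it as a finitely generated right module, and estimating convolutions. The step from precompact orbits to $M_K$ then rests on the structure theory of ergodic systems in \cite[Theorem 6.10]{BCM1} and \cite[Theorem 4.7]{BCM2}, which must first be extended to nonseparable algebras.

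We work directly with the inclusion \eqref{eq:qn}. By the open mapping theorem, the coefficients in $u_gx=\sum_iy_ib_i$ can be chosen bounded independently of $g$. The map $b\mapsto E_M(y_ib)$ is Hilbert--Schmidt from $\ell^2(G)$ to $L^2(M)$, so precompactness is immediate. A Peter--Weyl average over the isometry group of one orbit closure then replaces the structure theory.

The bound on the coefficients is equally useful for extensions, and gives a direct proof of \cite[Theorem B]{BCCMSW}. Here $\mathcal P_{N,M}$ is the set of elements of $M$ that are almost periodic relative to $N$ (Definition \ref{def:ap}).

\begin{thmx}\label{thm:B}
Let $\alpha$ be a trace-preserving action of a discrete group $G$ on a tracial von Neumann algebra $(M,\tau)$, and let $N$ be an invariant von Neumann subalgebra with $\QN(N\subseteq M)''=M$. Then $\mathcal P_{N,M}$ is an invariant von Neumann algebra containing $N$, and
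\[
vN\big(\QN^{(1)}(N\rtimes_\alpha G\subseteq M\rtimes_\alpha G)\big)=\mathcal P_{N,M}\rtimes_\alpha G .
\]
\end{thmx}

Several ingredients are not new. The Hilbert--Schmidt step is a form of the Cauchy--Schwarz tail estimate in \cite[Theorem 5.1]{FGS} and \cite[Lemma 4.3]{BCCMSW}. Averaging against representative functions is the classical way to approximate almost periodic vectors. The almost periodic part of a von Neumann algebra is studied in \cite{NSZ,RV,BCM2}, and we claim no novelty for Lemma \ref{lem:PW}. Lemma \ref{lem:fourier} is folklore. The simplification comes from using Lemma \ref{lem:bounded} in place of module theory, and from applying the averaging inside $M$, one orbit at a time.

Section \ref{section:background} fixes notation and records two elementary lemmas. Theorem \ref{thm:A} is proved in \S\ref{section:main}. Theorem \ref{thm:B} is proved in \S\ref{section:extensions}, which is not needed for Theorem \ref{thm:A}.

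\section{Background and Preliminaries}\label{section:background}

\subsection{$W^*$-dynamical systems}
Let $(M,G,\alpha,\rho)$ be as in Theorem \ref{thm:A}. Write $\Omega\in L^2(M)$ for the cyclic and separating vector of $\rho$, and put $\|a\|_2=\|a\Omega\|$. The unitaries $V_g$ on $L^2(M)$ are defined by $V_ga\Omega=\alpha_g(a)\Omega$, and $\Orb(a)=\{\alpha_g(a):g\in G\}$. Precompactness of an orbit always refers to $\Orb(a)\Omega\subseteq L^2(M)$.

Let $M_0$ be the set of $a\in M$ whose orbit spans a finite-dimensional space. This is an invariant unital $*$-algebra, and $M_K$ is its strong closure.

The crossed product $M\rtimes_\alpha G$ is generated on $L^2(M)\otimes\ell^2(G)$ by the operators
\[
a(\xi\otimes\delta_t)=\alpha_{t^{-1}}(a)\xi\otimes\delta_t,\qquad u_g(\xi\otimes\delta_t)=\xi\otimes\delta_{gt}\qquad(a\in M,\ g\in G).
\]
The $u_g$ generate $L(G)$, which we also regard as acting on $\ell^2(G)$. Compressing to $L^2(M)\otimes\delta_e$ and to $\Omega\otimes\ell^2(G)$ gives normal conditional expectations $E_M$ and $E_{L(G)}$, with
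\[
E_M(au_g)=\delta_{g,e}\,a,\qquad E_{L(G)}(au_g)=\rho(a)u_g .
\]

The \emph{Fourier coefficients} of $x\in M\rtimes_\alpha G$ are $x_s=E_M(xu_s^*)$. We write $x(r,t)$, $r,t\in G$, for the matrix entries of $x$; these are operators on $L^2(M)$. The identities
\begin{equation}\label{eq:coeff}
x(r,t)=\alpha_{r^{-1}}(x_{rt^{-1}}),\qquad \alpha_g(x_s)=E_M(u_gxu_{gs}^*)
\end{equation}
hold for $x=au_h$, and hence for all $x$ by normality. Since $\rho$ is invariant, the first identity gives
\begin{equation}\label{eq:parseval}
\sum_{s\in G}\|x_s\|_2^2=\|x(\Omega\otimes\delta_e)\|^2<\infty .
\end{equation}

For an invariant von Neumann subalgebra $P\subseteq M$, we identify $P\rtimes_\alpha G$ with the von Neumann algebra generated by $P$ and $L(G)$.

\begin{lem}\label{lem:fourier}
If every Fourier coefficient of $x\in M\rtimes_\alpha G$ lies in $P$, then $x\in P\rtimes_\alpha G$.
\end{lem}

\begin{proof}
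By \eqref{eq:coeff}, the matrix of $x_gu_g$ agrees with that of $x$ on the diagonal $r=gt$ and vanishes elsewhere. So for any bounded operator $T$, matrix multiplication gives the strongly convergent sums
\[
(Tx)(r,t)=\sum_g(Tx_gu_g)(r,t),\qquad (xT)(r,t)=\sum_g(x_gu_gT)(r,t).
\]
If $T\in(P\rtimes_\alpha G)'$, the two sums agree term by term. Thus $x\in(P\rtimes_\alpha G)''$.
\end{proof}

\subsection{Bounded coefficients for quasinormalizers}
We write $(B)_1$ for the closed unit ball of $B$.

\begin{lem}\label{lem:bounded}
If $x\in\QN^{(1)}(B\subseteq A)$, then there are $y_1,\dots,y_n\in A$ with
\[
(B)_1\,x\subseteq y_1(B)_1+\dots+y_n(B)_1 .
\]
\end{lem}

\begin{proof}
Take $y_1,\dots,y_n$ as in \eqref{eq:qn}. The tuples $(b,b_1,\dots,b_n)$ with $bx=\sum_iy_ib_i$ form a norm-closed subspace of $B^{n+1}$, and the first coordinate maps this subspace onto $B$. By the open mapping theorem there is $C>0$ such that each $b\in(B)_1$ has a preimage with $\max_i\|b_i\|\leqslant C$. Replace $y_i$ by $Cy_i$.
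\end{proof}

\section{Quasinormalizers and Compact Orbits}

\subsection{The Kronecker subalgebra}\label{section:main}
Theorem \ref{thm:A} will follow from three lemmas. The first gives the easy inclusion.

\begin{lem}\label{lem:easy}
$M_0\subseteq\QN(L(G)\subseteq M\rtimes_\alpha G)$.
\end{lem}

\begin{proof}
Let $a\in M_0$, and let $a_1,\dots,a_n$ be a basis of the span of $\Orb(a)$ with $\rho(a_i^*a_j)=\delta_{i,j}$. The identity
\[
ba=\sum_ia_iE_{L(G)}(a_i^*ba)
\]
holds for $b=u_g$, where it reads $\alpha_g(a)u_g=\sum_ia_i\,\rho(a_i^*\alpha_g(a))u_g$. By linearity and normality it holds for all $b\in L(G)$. So $a$ is a one-sided quasinormalizer, and the same applies to $a^*\in M_0$.
\end{proof}

The next lemma is the central step.

\begin{lem}\label{lem:compact}
If $x\in\QN^{(1)}(L(G)\subseteq M\rtimes_\alpha G)$, then each $x_s$ has precompact orbit.
\end{lem}

\begin{proof}
For $y\in M\rtimes_\alpha G$, define $T_y:\ell^2(G)\to L^2(M)$ by letting $T_y\xi$ be the $\delta_e$-coordinate of $y(\Omega\otimes\xi)$. Then $T_y\delta_t=y_{t^{-1}}\Omega$ by \eqref{eq:coeff}, so $T_y$ is Hilbert--Schmidt by \eqref{eq:parseval}. Also $T_y(b\delta_e)=E_M(yb)\Omega$ for $b\in L(G)$.

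Choose $y_1,\dots,y_n$ by Lemma \ref{lem:bounded}. Given $g\in G$, write $u_gx=\sum_iy_ib_i$ with $b_i\in(L(G))_1$. Then
\[
\alpha_g(x_s)\Omega=E_M(u_gxu_{gs}^*)\Omega=\sum_iT_{y_i}(b_iu_{gs}^*\delta_e).
\]
Hence $\Orb(x_s)\Omega$ lies in the sum of the images of the unit ball of $\ell^2(G)$ under the compact operators $T_{y_1},\dots,T_{y_n}$.
\end{proof}

For the last lemma we use the Peter--Weyl theorem in the following form \cite[\S5.2]{Fo}: if $K$ is a compact group, the continuous functions whose left translates span a finite-dimensional space form a uniformly dense $*$-subalgebra $R(K)$ of $C(K)$.

\begin{lem}\label{lem:PW}
An element $a\in M$ has precompact orbit if and only if $a\in M_K$.
\end{lem}

\begin{proof}
Suppose that the closure $X$ of $\Orb(a)\Omega$ is compact. The isometry group $K$ of $X$ is compact in the topology of uniform convergence, and it contains $\gamma_g=V_g|_X$ for each $g\in G$. Using normalized Haar measure, put
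\[
v_f=\int_Kf(k)\,k(a\Omega)\,dk\in L^2(M),\qquad f\in C(K).
\]
Then $V_gv_f=v_{f(\gamma_g^{-1}\,\cdot\,)}$. So the orbit of $v_f$ spans a finite-dimensional space when $f\in R(K)$.

Given $\eps>0$, choose $\varphi\in C(K)$ with $\int|\varphi|^2=1$, supported in the open set $\{k:\|k(a\Omega)-a\Omega\|<\eps\}$. Approximate $\varphi$ uniformly by $h\in R(K)$ with $\int|h|^2=1$, so closely that $f=|h|^2\in R(K)$ satisfies $\|v_f-a\Omega\|<2\eps$.

The set $\{c\Omega:c\in M,\ \|c\|\leqslant\|a\|\}$ is convex and weakly compact, so it contains $X$ and the average $v_f$. Thus $v_f=c\Omega$, where $\|c\|\leqslant\|a\|$ and $\|c-a\|_2<2\eps$. Since $\Omega$ is separating, $c\in M_0$. On bounded subsets of $M$, convergence in $\|\cdot\|_2$ is strong convergence, so $a\in M_K$.

Conversely, elements of $M_0$ have precompact orbits, and this property passes to $\|\cdot\|_2$-limits because the $V_g$ are isometries.
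\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The algebras $M_0$ and $L(G)$ generate $M_K\rtimes_\alpha G$, so Lemma \ref{lem:easy} gives
\[
M_K\rtimes_\alpha G\subseteq\QN(L(G)\subseteq M\rtimes_\alpha G)''\subseteq vN\big(\QN^{(1)}(L(G)\subseteq M\rtimes_\alpha G)\big).
\]
If $x$ is a one-sided quasinormalizer, its Fourier coefficients lie in $M_K$ by Lemmas \ref{lem:compact} and \ref{lem:PW}. Hence $x\in M_K\rtimes_\alpha G$ by Lemma \ref{lem:fourier}, and the three algebras coincide.
\end{proof}

\begin{cor}
Every orbit in $M$ is precompact if and only if the quasinormalizers of $L(G)$ generate $M\rtimes_\alpha G$.
\end{cor}

\begin{proof}
Since $E_M(M_K\rtimes_\alpha G)=M_K$, both conditions say that $M_K=M$.
\end{proof}

\subsection{Extensions of tracial systems}\label{section:extensions}
We now adopt the hypotheses of Theorem \ref{thm:B}, and set $A=M\rtimes_\alpha G$ and $B=N\rtimes_\alpha G$, with trace $\tau\circ E_M$. Borrowing the term used in \cite{JS}, a \emph{zonotope} is a set
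\[
Z=\eta_1(N)_1+\dots+\eta_n(N)_1,\qquad \eta_1,\dots,\eta_n\in M .
\]

\begin{definition}\label{def:ap}
A subset of $M$ is \emph{$N$-precompact} if, for each $\eps>0$, it lies within $\|\cdot\|_2$-distance $\eps$ of some zonotope. We let $\mathcal P_{N,M}$ be the set of $f\in M$ for which $\Orb(f)$ is $N$-precompact.
\end{definition}

Moving the $\eta_j$ slightly in $\|\cdot\|_2$ moves $Z$ uniformly slightly. So the $\eta_j$ may equally be taken from $L^2(M)$, as in \cite{BCCMSW}, or from the dense subspace $\QN(N\subseteq M)$. The first assertion below is due to Chifan and Peterson; see \cite[Proposition 3.9]{JS}.

\begin{lem}\label{lem:algebra}
$\mathcal P_{N,M}$ is an invariant von Neumann algebra containing $N$. If $f\in\mathcal P_{N,M}$, then $(N)_1\Orb(f)$ is $N$-precompact.
\end{lem}

\begin{proof}
From the definition, $\mathcal P_{N,M}$ is an invariant subspace that contains $N$ and is $\|\cdot\|_2$-closed in $M$. Let $Z$ be a zonotope whose generators lie in $\QN(N\subseteq M)$. By Lemma \ref{lem:bounded}, each of $Z^*$ and $(N)_1Z$ is contained in a zonotope. This gives closure under adjoints and the last assertion. It also shows that $Z'Z$ is contained in a zonotope for every zonotope $Z'$.

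Let $f',f\in\mathcal P_{N,M}$. Approximate $\Orb(f')$ within $\eps$ by a zonotope $Z'$, and let $R>0$ bound $Z'$ in operator norm. Then approximate $\Orb(f)$ within $\eps/R$ by $Z$ as above. The identity
\[
\alpha_g(f'f)-z'z=(\alpha_g(f')-z')\alpha_g(f)+z'(\alpha_g(f)-z)
\]
shows that $\Orb(f'f)$ lies within $\eps\|f\|+\eps$ of $Z'Z$. So $f'f\in\mathcal P_{N,M}$.
\end{proof}

We also need a way to produce quasinormalizers. The next lemma is essentially \cite[Theorem 3.1]{FGS}, in the subgroup form of \cite[Theorem 3.3]{BCCMSW}. We include a proof, which combines Popa's averaging argument \cite[Section 2]{Po2} with the central cut-down of \cite[Lemma A.1]{Va}.

We use the standard properties of the basic construction \cite[Chapter 4]{SS}. The algebra $\langle A,e_B\rangle=(JBJ)'$ on $L^2(A)$ has center $J\mathcal Z(B)J$ and satisfies $e_B\langle A,e_B\rangle e_B=Be_B$. It carries a faithful normal semifinite trace with $\Tr(xe_By)=\tau(xy)$. The image of $x\in A$ in $L^2(A)$ is written $\hat x$.

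\begin{lem}\label{lem:mixing}
Let $D=vN(\QN^{(1)}(B\subseteq A))$, and let $\mathcal G$ be a group of unitaries generating $B$. If $z,\eta_1,\dots,\eta_n\in A$ and $E_D(z)=0$, then
\[
\inf_{w\in\mathcal G}\ \sum_j\|E_B(\eta_j^*wz)\|_2^2=0 .
\]
\end{lem}

\begin{proof}
Suppose that the infimum is $\delta>0$, and put $h=\sum_j\eta_je_B\eta_j^*$. Each of the uniformly bounded positive operators $S=wze_Bz^*w^*$, $w\in\mathcal G$, satisfies
\[
\Tr(hS)\geqslant\delta,\qquad e_DS=0,\qquad \Tr(aSa^*)\leqslant\|z\|^2\|a\|_2^2\quad(a\in A).
\]
These properties pass to their $\|\cdot\|_{2,\Tr}$-closed convex hull, the last one by lower semicontinuity of $\Tr$. The element of least $\|\cdot\|_{2,\Tr}$-norm in the hull is therefore nonzero, and by uniqueness it commutes with $\mathcal G$. Taking a spectral projection, we obtain $0\ne p\in B'\cap\langle A,e_B\rangle$ and $c>0$ with
\begin{equation}\label{eq:p}
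e_Dp=0,\qquad \Tr(apa^*)\leqslant c\|a\|_2^2\quad(a\in A).
\end{equation}

Apply the comparison theorem to $p\otimes e_{11}$ and $e_B\otimes1$ in $\langle A,e_B\rangle\otimes\mathbb M_k$. It gives a central projection $q_k=Jr_kJ$ on which the first is subequivalent to the second, while the reverse holds on $1-q_k$. Thus $k\,\tau(1-r_k)\leqslant\Tr(p)\leqslant c$, so $q_k\to1$ strongly. Fix $k$ with $p'=pq_k\ne0$. The subequivalence provides $v_1,\dots,v_k\in\langle A,e_B\rangle$ with
\[
p'=\sum_iv_iv_i^*,\qquad v_i=p'v_ie_B .
\]
By \eqref{eq:p}, for $a\in A$,
\[
\|av_i\hat1\|^2=\Tr(v_i^*a^*av_i)=\Tr(av_iv_i^*a^*)\leqslant c\|a\|_2^2 .
\]
Hence $v_i\hat1=\hat y_i$ for some $y_i\in A$, and $v_i=y_ie_B$ by right $B$-modularity.

Now $p'=\sum_iy_ie_By_i^*$ commutes with $B$ and fixes each $\hat y_j$. So
\[
by_j=\sum_iy_iE_B(y_i^*by_j)\qquad(b\in B),
\]
which shows that $y_j\in D$. But $e_D\hat y_j=0$ by \eqref{eq:p}. Hence every $y_j$ is zero, contradicting $p'\ne0$.
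\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Write $P=\mathcal P_{N,M}$, which is an invariant von Neumann algebra containing $N$ by Lemma \ref{lem:algebra}, and keep the notation $D$.

Let $x\in\QN^{(1)}(B\subseteq A)$. As in Lemma \ref{lem:compact}, equation \eqref{eq:coeff} and Lemma \ref{lem:bounded} give
\[
\Orb(x_s)\subseteq\sum_iE_M\big(y_i(B)_1\big)\qquad(s\in G).
\]
Replacing each $y_i$ by a finite partial sum of its Fourier series moves the right side by an arbitrarily small amount, uniformly in $\|\cdot\|_2$. After this replacement the right side lies in a zonotope, since $E_M(au_t(B)_1)\subseteq a(N)_1$ for $a\in M$ and $t\in G$. Thus $x_s\in P$ for all $s$, and Lemma \ref{lem:fourier} gives $D\subseteq P\rtimes_\alpha G$.

Since $L(G)\subseteq D$, it remains to show that $P\subseteq D$. Let $f\in P$, and suppose that $z=f-E_D(f)\neq0$. By Lemma \ref{lem:algebra}, $(N)_1\Orb(f)$ lies within $\|z\|_2/2$ of a zonotope $\sum_j\eta_j(N)_1$. Let
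\[
\mathcal G=\{vu_g:v\in\mathcal U(N),\ g\in G\}.
\]
For $w=vu_g\in\mathcal G$, the element $wf=v\alpha_g(f)u_g$ lies within $\|z\|_2/2$ of $\sum_j\eta_j(B)_1$. Therefore
\[
\|z\|_2^2=\langle wf,wz\rangle\leqslant\tfrac12\|z\|_2^2+\sum_j\|E_B(\eta_j^*wz)\|_2\qquad(w\in\mathcal G).
\]
This contradicts Lemma \ref{lem:mixing}. Hence $f\in D$.
\end{proof}

\begin{thebibliography}{BCCMSW}

\bibitem[BCCMSW]{BCCMSW} J. P. Bannon, J. Cameron, I. Chifan, K. Mukherjee, R. Smith and A. Wiggins, \emph{Quasinormalizers in crossed products of von Neumann algebras}, arXiv:2308.02735.

\bibitem[BCM1]{BCM1} J. P. Bannon, J. Cameron and K. Mukherjee, \emph{On noncommutative joinings}, Int. Math. Res. Not. (2018).

\bibitem[BCM2]{BCM2} J. P. Bannon, J. Cameron and K. Mukherjee, \emph{Noncommutative joinings II}, Groups Geom. Dyn. \textbf{15} (2021).

\bibitem[CD]{CD} I. Chifan and S. Das, \emph{Rigidity results for von Neumann algebras arising from mixing extensions of profinite actions of groups on probability spaces}, arXiv:1903.07143.

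\bibitem[FGS]{FGS} J. Fang, M. Gao and R. R. Smith, \emph{The relative weak asymptotic homomorphism property for inclusions of finite von Neumann algebras}, Internat. J. Math. \textbf{22} (2011); arXiv:1005.3049.

\bibitem[Fo]{Fo} G. B. Folland, \emph{A Course in Abstract Harmonic Analysis}, CRC Press, 1995.

\bibitem[Io]{Io} A. Ioana, \emph{Cocycle superrigidity for profinite actions of property $(T)$ groups}, arXiv:0805.2998.

\bibitem[JS]{JS} A. Jamneshan and P. Spaas, \emph{On compact extensions of tracial $W^*$-dynamical systems}, arXiv:2209.10238.

\bibitem[NSZ]{NSZ} C. P. Niculescu, A. Str\"oh and L. Zsid\'o, \emph{Noncommutative extensions of classical and multiple recurrence theorems}, J. Operator Theory \textbf{50} (2003), 3--52.

\bibitem[Ni]{Ni} O. A. Nielsen, \emph{Maximal abelian subalgebras of hyperfinite factors, II}, J. Funct. Anal. \textbf{6} (1970).

\bibitem[Pa]{Pa} J. A. Packer, \emph{Point spectrum of ergodic abelian group actions and the corresponding group-measure factors}, Pacific J. Math. \textbf{119} (1985).

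\bibitem[Po1]{Po1} S. Popa, \emph{On a class of type $\mathrm{II}_1$ factors with Betti numbers invariants}, Ann. of Math. \textbf{163} (2006).

\bibitem[Po2]{Po2} S. Popa, \emph{Strong rigidity of $\mathrm{II}_1$ factors arising from malleable actions of $w$-rigid groups, I}, Invent. Math. \textbf{165} (2006).

\bibitem[RV]{RV} V. Runde and A. Viselter, \emph{Ergodic theory for quantum semigroups}, J. London Math. Soc. \textbf{89} (2014), 941--959.

\bibitem[SS]{SS} A. M. Sinclair and R. R. Smith, \emph{Finite von Neumann Algebras and Masas}, Cambridge University Press, 2008.

\bibitem[Va]{Va} S. Vaes, \emph{Rigidity results for Bernoulli actions and their von Neumann algebras (after Sorin Popa)}, Ast\'erisque \textbf{311} (2007); arXiv:math/0603434.

\end{thebibliography}

\end{document}
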